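\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\newcommand{\Hl}{{\mathbb H}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\mO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
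\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}
\title{A short proof of the Muto--Narita--Pitale lifting to $\GL(2)$ over a
division quaternion algebra and of its CAP property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Muto, Narita and Pitale attached to a Maass cusp form of level two an explicit
Fourier series on $\GL(2)$ over the quaternion algebra of discriminant two.
They proved that it is a non-zero cusp form, and that Hecke eigenforms give CAP
representations violating the Ramanujan conjecture. We give a short proof of
both results. The automorphy comes from two Poisson summations and one
unfolding, with no converse theorem and no vector-valued forms. The Hecke
eigenvalues at odd primes all come from two identities for the Fourier
coefficients.
\end{abstract}

\section{Introduction}
Ramanujan's bound for the coefficients of a cusp form is a statement about
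temperedness, and as such it can be formulated for any reductive group $\cG$
over a number field. The most optimistic formulation is the following.

\begin{conj}\label{RC}
All local components of an irreducible unitary cuspidal representation of
$\cG(\A)$ are tempered.
\end{conj}

Kurokawa \cite{Ku} and Howe and Piatetski-Shapiro \cite{HP} found that this
fails in general. Such examples led to the notion of a CAP representation
\cite{Ps}, a cuspidal representation that agrees at almost all places with a
constituent of a representation induced from cuspidal data on a proper
parabolic subgroup. For an inner form of a split group, the induction is
allowed to take place on the split group. Muto, Narita and Pitale \cite{MNP}
constructed explicit examples on the inner form $\cG=\GL_2(B)$ of $\GL_4$,
where $B$ is the quaternion algebra over $\Q$ of discriminant two. Our purpose
is to simplify the proof of their results.

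Let us recall the lifting; the notation is explained in Section \ref{notation}.
Let $\mO\subset B$ be the Hurwitz order, $\varpi=1+{\bf i}$ and $S=\varpi\mO$.
Throughout the paper
\[
f(\tau)=\sum_{n\ne0}c(n)W_{0,ir/2}(4\pi|n|v)e(nu)\qquad(\tau=u+iv\in\h)
\]
is a non-zero Maass cusp form for $\Gamma_0(2)$ with
$f(-1/(2\tau))=\epsilon f(\tau)$, $\epsilon=\pm1$. For $\beta\in B^\times$ put
\begin{equation}\label{A-def}
A(\beta):=|\beta|\sum_{\substack{t\ge0,\ n\ge1\text{ odd}\\
\beta\in\varpi^tnS}}(-\epsilon)^t\,
c\Big(-\frac{|\beta|^2}{2^{t+1}n^2}\Big),
\end{equation}
which is zero unless $\beta\in S$. The lift of $f$ is
\begin{equation}\label{F-def}
F_f:=\sum_{\beta\in S\setminus\{0\}}A(\beta)\Psi_\beta,\qquad
\Psi_\beta(n(x)a_y):=y^2K_{ir}(2\pi|\beta|y)\,e(\real(\beta x)).
\end{equation}
The two main theorems of \cite{MNP} are as follows.

\begin{thm}\label{thm1}
The function $F_f$ is a non-zero cusp form in $\cM(\GL_2(\mO),r)$.
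\end{thm}

\begin{thm}\label{thm2}
Suppose in addition that $f$ is a Hecke eigenform at all odd primes, and let
$\sigma$ be its cuspidal representation of $\GL_2(\A)$.
\begin{enumerate}
\item[(1)] The form $F=F_f$ generates an irreducible cuspidal representation
$\pi_F=\otimes'_{p\le\infty}\pi_p$ of $\cG(\A)$. At all odd primes it agrees
with an irreducible constituent of
\begin{equation}\label{ind}
{\rm Ind}_{P_2(\A)}^{\GL_4(\A)}
\big(|{\det}|^{-1/2}\sigma\times|{\det}|^{1/2}\sigma\big),
\end{equation}
where $P_2$ is the parabolic subgroup of type $(2,2)$. Thus $\pi_F$ is CAP.
\item[(2)] The representation $\pi_p$ is non-tempered for every odd prime $p$,
and also for $p=2$ if $f$ is a newform, while $\pi_\infty$ is tempered. In
particular $\pi_F$ violates Conjecture \ref{RC}.
\end{enumerate}
\end{thm}

Two approaches are in the literature. In \cite{MNP} the automorphy is deduced
from the converse theorem of Maass \cite{Ma}. This requires a Rankin--Selberg
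integral for every harmonic polynomial and the scattering matrix of
$\Gamma_0(2)$. The Hecke eigenvalues are found from explicit coset
decompositions by a case analysis, and the irreducibility from the
multiplicity one theorem of Badulescu and Renard \cite{BR}. Later Narita,
Pitale and Wagh \cite{NPW}, following Li, Narita and Pitale \cite{LNP}, treated
arbitrary discriminants by a theta lifting to ${\rm O}(1,5)$. They convert $f$
into a vector-valued form for a Weil representation, compute the Fourier
expansion of that form, and insert it into the general formula of Borcherds
\cite[Theorem 7.1]{Bo}. Their Hecke theory rests on the local theory of Sugano
\cite{Su}.

We keep to discriminant two and take from \cite{LNP,NPW} the idea that $F_f$ is
a theta lift, but we use none of the results just listed. There are two
simplifications.

First, we define the kernel as a scalar series over $\Z^2$ whose terms are
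permuted by $\Gamma_0(2)$. Poisson summation in one variable makes its
$\GL_2(\mO)$-invariance visible. When it is integrated against $f$, the two
cusps of $\Gamma_0(2)$ produce exactly the terms of \eqref{A-def} with $t$ odd
and with $t$ even. The kernel is, up to normalization, one component of
Borcherds' kernel, and the device of unfolding after a partial Fourier
transform goes back to Niwa \cite{Ni} (see also \cite[Section 5]{Bo}). The gain
comes from starting on the transformed side and staying at level two, so that
the whole computation can be done by hand.

Second, we describe the Hecke operators by submodules of $\mO^2$. This gives
one formula for all operators at all primes. At odd primes the eigenvalues then
follow from the two identities of Lemma \ref{key}, with no division into cases
according to $\beta$.

The non-vanishing argument is that of \cite{MNP}, and the irreducibility
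argument follows Narita, Pitale and Schmidt \cite{NPS}; both are written out.
What we quote is standard background on the Hurwitz order, on Maass forms and
on spherical representations, and it is stated in Sections \ref{notation} and
\ref{local}.

The paper is arranged as follows. Section \ref{notation} fixes notation.
Section \ref{kernel} introduces the kernel, and Section \ref{lifting} proves
Theorem \ref{thm1}. Section \ref{hecke} computes the Hecke eigenvalues, and
Section \ref{rep} proves Theorem \ref{thm2}.

\section{Basic notation}\label{notation}
\subsection{The Hurwitz order and the hyperbolic space}
We write $i=\sqrt{-1}$ and $e(z)=e^{2\pi iz}$. Let
$B=\Q+\Q{\bf i}+\Q{\bf j}+\Q{\bf k}$ be the rational Hamilton quaternions and
$\Hl=B\otimes\R$. Put $\nu(x)=|x|^2=x\bar x$ and
$\langle x,x'\rangle=2\real(\bar xx')$, so that
$\nu(x+x')=\nu(x)+\langle x,x'\rangle+\nu(x')$. The Hurwitz order
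$\mO=\Z+\Z{\bf i}+\Z{\bf j}+\Z\frac{1+{\bf i}+{\bf j}+{\bf k}}2$ has the
following elementary properties (cf.~\cite[Chapter 11]{Vo}).
\begin{itemize}
\item Its left ideals are principal, $[\mO:\mO\alpha]=\nu(\alpha)^2$, and every
positive integer is a norm from $\mO$.
\item The set of elements of even norm is the two-sided ideal
$S=\varpi\mO=\mO\varpi$. We have $\varpi S=2\mO$ and $\mO/S\simeq\F_4$.
\item For odd $p$ we have $\mO_p\simeq M_2(\Z_p)$, with $\nu$ corresponding to
the determinant.
\item The dual lattice of $\mO$ for $\langle\,,\rangle$ is $\mO'=\frac12S$. So
$2\nu(\mO')\subset\Z$, and $\mO$ has covolume $[\mO':\mO]^{1/2}=2$ for the
self-dual measure.
\end{itemize}
Let $G=\GL_2(\Hl)$, $g^*={}^t\bar g$ and $K=\{k\in G\mid k^*k=1\}$, and let
$Z^+$ be the group of positive scalars. The hyperbolic space $G/Z^+K$ is
parametrized by the elements $n(x)a_y$, where
\[
n(x)=\begin{bmatrix}1&x\\0&1\end{bmatrix}\quad(x\in\Hl),\qquad
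a_y=\diag(y^{1/2},y^{-1/2})\quad(y>0).
\]
We regard $\Psi_\beta$ and $F_f$ as functions on $G/Z^+K$. Let $P\subset\cG$ be
the upper triangular subgroup. Since left ideals are principal, every left
$\mO$-lattice in the space $B^2$ of row vectors has a triangular basis, that
is, it equals $\mO^2\gamma$ with $\gamma\in P(\Q)$. Hence
$\cG(\Q)=\GL_2(\mO)P(\Q)$, and $\GL_2(\mO)$ has only one cusp.

\subsection{Automorphic forms}\label{forms}
The space $\cM(\GL_2(\mO),r)$ consists of the smooth functions of moderate
growth on $\GL_2(\mO)\backslash G/Z^+K$ on which the Laplacian
$\Delta=y^2(\Delta_x+\partial_y^2)-3y\partial_y$ has eigenvalue $-(r^2+4)$.
By Bessel's equation each $\Psi_\beta$ has this eigenvalue. We shall use
\begin{equation}\label{bessel}
W_{0,\alpha}(2z)=\sqrt{2z/\pi}\,K_\alpha(z),\qquad
K_\alpha(z)=\int_0^\infty e^{-z\cosh s}\cosh(\alpha s)\,ds .
\end{equation}
The parameter $r$ of $f$ is real, because $\Gamma_0(2)$ has no exceptional
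eigenvalues \cite[Corollary 11.5]{Iw}. As $f$ is cuspidal,
$f(\tau)=O(e^{-2\pi v})$ on $\h$ and $c(n)=O(1)$.

The rest of this section is needed only for Theorem \ref{thm2}. Put
$\tilde c(m)=\sqrt{2m}\,c(-m)$ for positive integers $m$, and $\tilde c(m)=0$
for other rational $m$. If $f$ has Hecke eigenvalue $\lambda_p$ at each odd
prime $p$, then
\begin{equation}\label{f-odd}
\tilde c(pm)+\tilde c(m/p)=\lambda_p\tilde c(m)\qquad(m=1,2,\dots).
\end{equation}
By Atkin--Lehner theory (\cite{Cas}, \cite[Section 8.5]{Iw}) there are then two
possibilities. Either $f$ is a newform, and $c(2m)=-\frac\epsilon2c(m)$; in
this case put $\kappa=-\epsilon(2^{1/2}+2^{-1/2})$. Or
$f(\tau)=f_0(\tau)+\epsilon f_0(2\tau)$ with a Hecke eigenform $f_0$ of level
one; in this case let $\kappa$ be the eigenvalue of $f_0$ at $2$, normalized as
in \eqref{f-odd}. In both cases
\begin{equation}\label{f-even}
\sum_{l\ge0}\tilde c(2^lm)Y^l
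=\tilde c(m)\,\frac{1+\epsilon\sqrt2\,Y}{1-\kappa Y+Y^2}\qquad(m\text{ odd}).
\end{equation}

\section{A theta kernel of level two}\label{kernel}
Fix $g=n(x)a_y$. For $\Lambda\in\{\mO,\mO'\}$ and a row vector
$\xi=(b,d)\in\Z^2$ put
\[
\phi_\Lambda(\tau,\xi):=y^3(b\tau+d)^2e^{-\pi y^2|b\tau+d|^2/v}
\sum_{\mu\in\Lambda}e\big(\tau\nu(\mu+bx)+d\langle\mu,x\rangle+bd\,\nu(x)\big).
\]
Our kernel is the function on $\h\times G/Z^+K$ given by the absolutely
convergent series
\[
\Theta(\tau,g):=\sum_{\xi\in\Z^2}\phi_\mO(\tau,\xi).
\]
Note that the term $\xi=0$ vanishes.

\subsection*{Invariance under $\Gamma_0(2)$}
Let $T=\mat1101$ and $w=\mat0{-1}10$.

\begin{lem}\label{modular}
We have $\phi_\mO(w\tau,\xi)=-\frac12\phi_{\mO'}(\tau,\xi w)$, and
$\phi_\mO(\gamma\tau,\xi)=\phi_\mO(\tau,\xi\gamma)$ for all
$\gamma\in\Gamma_0(2)$. In particular $\Theta$ is $\Gamma_0(2)$-invariant in
$\tau$.
\end{lem}
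\begin{proof}
For the self-dual measure on $\Hl$, the Gaussian $e(-\nu(\mu)/\tau)$ has
Fourier transform $-\tau^2e(\tau\nu(\mu'))$. After the translation
$\mu\mapsto\mu-bx$ this gives
\begin{multline*}
\int_\Hl e\big(-\nu(\mu+bx)/\tau+d\langle\mu,x\rangle+bd\,\nu(x)\big)
e(\langle\mu,\mu'\rangle)\,d\mu\\
=-\tau^2e\big(\tau\nu(\mu'+dx)-b\langle\mu',x\rangle-bd\,\nu(x)\big).
\end{multline*}
Now $\xi w=(d,-b)$ and $b\,w\tau+d=(d\tau-b)/\tau$, and $\mO$ has covolume $2$.
So Poisson summation gives the first formula.

Expanding $\nu(\mu+bx)$ and using $\nu(\mO)\subset\Z$ and
$2\nu(\mO')\subset\Z$, we find
\[
\phi_\mO(T\tau,\xi)=\phi_\mO(\tau,\xi T),\qquad
\phi_{\mO'}(T^2\tau,\xi)=\phi_{\mO'}(\tau,\xi T^2).
\]
Together with the first formula, this proves the second for $\gamma=T$ and
$\gamma=wT^2w^{-1}$. For $\gamma=-1$ replace $\mu$ by $-\mu$. These three
matrices generate $\Gamma_0(2)$.
\end{proof}

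\subsection*{Invariance under $\GL_2(\mO)$}
Let $L$ be the lattice of Hermitian matrices $X=\mat b\mu{\bar\mu}a$ with
$a,b\in\Z$ and $\mu\in\mO$. For a Hermitian matrix over $\Hl$ written in this
form, put $\det X=ab-\nu(\mu)$ and $\Tr X=a+b$.

\begin{prop}\label{invariant}
For $g\in G$ of reduced norm one, and with $h_X=\Tr(g^*Xg)$, we have
\begin{equation}\label{siegel}
\Theta(\tau,g)=v^{3/2}\sum_{X\in L}\Big(\frac1{2\pi}-vh_X^2\Big)
e^{-\pi vh_X^2}\,e(-\tau\det X).
\end{equation}
Consequently $\Theta(\tau,\gamma g)=\Theta(\tau,g)$ for all
$\gamma\in\GL_2(\mO)$.
\end{prop}
\begin{proof}
Both sides are right $K$-invariant, so let $g=n(x)a_y$. With
$t=a+\langle\mu,x\rangle+b\nu(x)$ we have
\[
h_X=by+t/y,\qquad \det X=bt-\nu(\mu+bx).
\]
In the definition of $\Theta$, fix $b$ and $\mu$ and apply Poisson summation to
the sum over $d$, calling the dual variable $a$. The term indexed by $a$ is
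$e(\tau\nu(\mu+bx))$ times
\begin{align*}
&y^3\int_\R(b\tau+s)^2e^{-\pi y^2((s+bu)^2+b^2v^2)/v}e(st)\,ds\\
&\qquad=y^3e^{-\pi v(b^2y^2+t^2/y^2)}e(-btu)
\int_\R(s+ivh_X/y)^2e^{-\pi y^2s^2/v}\,ds\\
&\qquad=v^{3/2}\Big(\frac1{2\pi}-vh_X^2\Big)e^{-\pi vh_X^2}e(-bt\tau),
\end{align*}
where we shifted $s$ to $s-bu+ivt/y^2$. This proves \eqref{siegel}. The series
converges absolutely, since $b^2y^2+t^2/y^2+2\nu(\mu+bx)$ is a positive
definite form in $X$.

For all $\gamma\in G$ we have $\det(\gamma^*X\gamma)=\Nrd(\gamma)\det X$, as
one checks on the diagonal matrices, the $n(x)$ and $w$, which generate $G$. If
$\gamma\in\GL_2(\mO)$, then the reduced norm $\Nrd(\gamma)$ is a positive unit
of $\Z$. So $X\mapsto\gamma^*X\gamma$ is a permutation of $L$ preserving
$\det$, and replacing $g$ by $\gamma g$ permutes the terms of \eqref{siegel}.
\end{proof}

\section{Automorphy and non-vanishing of the lifting}\label{lifting}
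Since $c(n)=O(1)$, we have $A(\beta)=O(|\beta|^2)$. Hence \eqref{F-def}
converges absolutely, together with its derivatives, to a function of moderate
growth with $\Delta F_f=-(r^2+4)F_f$.

\begin{prop}\label{unfold}
We have
\[
\int_{\Gamma_0(2)\backslash\h}f(\tau)\Theta(\tau,g)\frac{du\,dv}{v^2}
=-4\epsilon F_f(g).
\]
\end{prop}
\begin{proof}
A primitive vector $(b,d)$ is the bottom row of an element of $\Gamma_0(2)$ if
and only if $b$ is even, and the top row of one if and only if $b$ is odd. So
the orbits of $\Gamma_0(2)$ on $\Z^2\setminus\{0\}$ are represented by $(0,n)$
and $(0,n)w^{-1}$ for $n\ge1$. Their stabilizers are $\langle T\rangle$ and
$w\langle T^2\rangle w^{-1}$. We unfold by Lemma \ref{modular}, which gives a
factor $2$ because $-1$ acts trivially on $\h$. In the second family we replace
$\tau$ by $w\tau$ and use $f(w\tau)=\epsilon f(\tau/2)$. The integral becomes
\[
2\sum_{n\ge1}\int_0^\infty\Big(\int_0^1f(\tau)\phi_\mO(\tau,(0,n))\,du
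-\frac\epsilon2\int_0^2f(\tau/2)\phi_{\mO'}(\tau,(0,n))\,du\Big)\frac{dv}{v^2}.
\]
The unfolding and termwise integration are justified, since with absolute
values throughout this is bounded by a constant times
\[
\int_0^\infty e^{-\pi v}(1+v^{-2})\sum_{n\ge1}n^2e^{-\pi n^2y^2/v}
\frac{dv}{v^2}<\infty .
\]
Integration over $u$ now gives
\begin{equation}\label{two-cusps}
2\sum_{n\ge1}\Big(\sum_{0\ne\mu\in\mO}c(-\nu(\mu))J(n,\mu)
-\epsilon\sum_{0\ne\mu\in\mO'}c(-2\nu(\mu))J(n,\mu)\Big),
\end{equation}
where in both sums
\[
J(n,\mu)=n^2y^3e(n\langle\mu,x\rangle)\int_0^\infty
W_{0,ir/2}(4\pi\nu(\mu)v)\,e^{-2\pi\nu(\mu)v-\pi n^2y^2/v}\frac{dv}{v^2}.
\]
By \eqref{bessel} and $1+\cosh2s=2\cosh^2s$,
\[
W_{0,ir/2}(4\pi\nu(\mu)v)e^{-2\pi\nu(\mu)v}
=4|\mu|\sqrt v\int_0^\infty e^{-4\pi\nu(\mu)v\cosh^2s}\cos(rs)\,ds .
\]
We insert this and integrate first over $v$, using
$\int_0^\infty e^{-\pi\alpha^2/v-\pi\delta^2v}v^{-3/2}dv
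=\alpha^{-1}e^{-2\pi\alpha\delta}$ for $\alpha,\delta>0$. The result is
\[
J(n,\mu)=4n|\mu|y^2K_{ir}(4\pi n|\mu|y)\,e(n\langle\mu,x\rangle)
=2|\beta|\Psi_\beta(g),\qquad\beta:=2n\bar\mu .
\]
Here $\mu\in\mO$ means $\beta\in\varpi nS$, and $\mu\in\mO'$ means
$\beta\in nS$. The coefficient of $\Psi_\beta$ in \eqref{two-cusps} is
therefore
\[
4|\beta|\Big(\sum_{n\ge1,\ \beta\in\varpi nS}c\Big(-\frac{|\beta|^2}{4n^2}\Big)
-\epsilon\sum_{n\ge1,\ \beta\in nS}c\Big(-\frac{|\beta|^2}{2n^2}\Big)\Big).
\]
Since $2S=\varpi^2S$, the two sums correspond to the odd and the even $t$ in
\eqref{A-def}, and the total is $-4\epsilon A(\beta)$.
\end{proof}

For the non-vanishing we compare two gamma factors, as in
\cite[Section 4]{MNP}.

\begin{lem}\label{negative}
We have $c(-m)\ne0$ for some $m>0$.
\end{lem}
\begin{proof}
For $j=0,1$ put $g_j(v)=v^j(\partial_u^jf)(iv)$. The Atkin--Lehner relation
gives $g_j(1/(2v))=(-1)^j\epsilon g_j(v)$. So
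$M_j(s)=\int_0^\infty g_j(v)(\sqrt2v)^s\frac{dv}v$ is entire and satisfies
$M_j(-s)=(-1)^j\epsilon M_j(s)$. Suppose that $c(n)=0$ for all $n<0$. For large
$\real s$, the Mellin transform of $K_{ir/2}$ then gives
\[
M_j(s)=(2i)^j2^{s/2-1}\pi^{-s-1/2}R(s+j)\sum_{n>0}\frac{c(n)}{n^s},\qquad
R(s)=\Gamma\big(\tfrac{2s+1+ir}4\big)\Gamma\big(\tfrac{2s+1-ir}4\big).
\]
The Dirichlet series is not identically zero, because $f\ne0$. Hence
$2iR(s+1)/R(s)=M_1(s)/M_0(s)$ is an odd meromorphic function. This is
impossible, since it is finite and non-zero at $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Propositions \ref{invariant} and \ref{unfold} show that $F_f$ is left
$\GL_2(\mO)$-invariant, so $F_f\in\cM(\GL_2(\mO),r)$. It is cuspidal because it
has no constant term at the only cusp. Let $m>0$ be minimal with $c(-m)\ne0$,
and choose $\mu\in\mO$ of norm $m$. Then
$A(\varpi\mu)=\sqrt{2m}\,c(-m)\ne0$.
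\end{proof}

\section{Hecke operators and the lifting}\label{hecke}
From now on $f$ is as in Theorem \ref{thm2} and $F=F_f$. We use \eqref{A-def}
in the form
\begin{equation}\label{A-norm}
A(\beta)=\sum_{\substack{t\ge0,\ n\ge1\text{ odd}\\ \beta\in\varpi^tnS}}
(-\epsilon\sqrt2)^t\,n\,\tilde c\Big(\frac{\nu(\beta)}{2^{t+1}n^2}\Big).
\end{equation}

\subsection{Adelization}
Put $K_p=\GL_2(\mO_p)$ and $U=\prod_{p<\infty}K_p$. Given $h\in\cG(\A_f)$,
write the lattice $B^2\cap\widehat\mO^2h^{-1}$ as $\mO^2\gamma$ with
$\gamma\in P(\Q)$. Then $\gamma h\in U$, which shows that $\cG(\A)=P(\Q)GU$. By
Theorem \ref{thm1},
\[
\Phi(\gamma gk):=F(g)\qquad(\gamma\in\cG(\Q),\ g\in G,\ k\in U)
\]
is a well-defined automorphic form on $\cG(\A)$. It is invariant under the
center $\A^\times=\Q^\times\R_{>0}\widehat\Z^\times$. Its constant term along
$P$ is left $P(\Q)$-invariant and right $U$-invariant, and at $g\in G$ it is
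the mean of $F(n(x)g)$ over $x\in\Hl/\mO$, which is zero. So $\Phi$ is a cusp
form.

\subsection{Hecke operators}
For a prime $p$ put
\[
(\p,\ell,q):=(p\mO,\,2,\,p)\quad\text{if $p$ is odd},\qquad
(\p,\ell,q):=(\varpi\mO,\,1,\,4)\quad\text{if $p=2$}.
\]
Then $\mO/\p\simeq M_\ell(\F_q)$, and the simple module of this ring has $p^2$
elements. For $1\le j\le2\ell$ define
\[
(T_{p,j}F)(g):=\sum_{M=\mO^2\gamma}F(\gamma g),
\]
where $M$ runs over the left submodules of index $p^{2j}$ in $\mO^2$ that
contain $\p\oplus\p$. This function is again left $\GL_2(\mO)$-invariant.

The group $K_p$ permutes the completions of these $M$ transitively. So the
matrices $\gamma$ represent $K_p\backslash K_ph_jK_p$, where $h_j$ is the
diagonal matrix in $\GL_4(\Q_p)$, respectively $\GL_2(B_2)$, with $j$ entries
$p$, respectively $\varpi$, and all other entries $1$. Each $\gamma$ lies in
$K_{p'}$ for $p'\ne p$, so that $F(\gamma g)=\Phi(g\gamma_p^{-1})$, where
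$\gamma_p$ is $\gamma$ placed at $p$. Thus $T_{p,j}$ is the action of the
double coset $K_ph_j^{-1}K_p$ on $\Phi$.

For $0\le s\le\ell$ let $C_s$ consist of one generator of each left ideal of
index $p^{2s}$ in $\mO$ containing $\p$. Its elements have norm $p^s$. We take
$C_0=\{1\}$, and $C_\ell=\{p\}$ or $\{\varpi\}$ according as $p$ is odd or
even. For odd $p$, the set $C_1$ corresponds to the $p+1$ minimal left ideals
of $M_2(\F_p)$.

\begin{prop}\label{coeff}
The function $T_{p,j}F$ is a series in the $\Psi_\beta$ with
$\beta\in S\setminus\{0\}$, and the coefficient of $\Psi_\beta$ is
\[
\sum_{\substack{s+t=j\\0\le s,t\le\ell}}q^{(\ell-s)t}p^{s-t}
\sum_{\alpha\in C_s,\ \delta\in C_t}A(\delta\beta\alpha^{-1}).
\]
\end{prop}
\begin{proof}
To give $M$ is to give its first projection $\mO\alpha$, its intersection
$\mO\delta$ with the second factor, and a homomorphism
$\mO\alpha/\p\to\mO/\mO\delta$ whose graph is the image of $M$. Here
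$\alpha\in C_s$, $\delta\in C_t$ and $s+t=j$. The two $M_\ell(\F_q)$-modules
have lengths $\ell-s$ and $t$, so there are $q^{(\ell-s)t}$ homomorphisms. By
semisimplicity each one extends to $\mO/\p$, and so is right multiplication by
some $z\in\mO$. Then $M$ has the basis $(\alpha,\alpha z)$, $(0,\delta)$, and
we may take $\gamma=\diag(\alpha,\delta)n(z)$.

This matrix acts on $G/Z^+K$ by
$(x,y)\mapsto(\alpha(x+z)\delta^{-1},|\alpha|y/|\delta|)$. Hence
\[
\Psi_{\delta\beta\alpha^{-1}}(\gamma g)
=p^{s-t}e(\real(\beta z))\Psi_\beta(g).
\]
As $T_{p,j}F$ is invariant under $n(\mO)$, the terms with $\beta\notin S$
cancel. For $\beta\in S$ we have $e(\real(\beta z))=1$.
\end{proof}

\subsection{The eigenvalues at $p=2$}
\begin{prop}\label{even}
We have $T_{2,1}F=2\kappa F$ and $T_{2,2}F=F$.
\end{prop}
\begin{proof}
By \eqref{A-norm} we have $A(\varpi\beta\varpi^{-1})=A(\beta)$. So Proposition
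\ref{coeff} shows that $T_{2,2}F=F$, and that $T_{2,1}F$ has the coefficients
$2(A(\varpi\beta)+A(\varpi^{-1}\beta))$. For $\beta_0\in S\setminus\varpi S$
the integer $m=\nu(\beta_0)/2$ is odd, and \eqref{A-norm} and \eqref{f-even}
give
\[
\sum_{l\ge0}A(\varpi^l\beta_0)Y^l
=\frac1{1+\epsilon\sqrt2\,Y}\sum_{\substack{n\text{ odd}\\ \beta_0\in nS}}
n\sum_{l\ge0}\tilde c\Big(\frac{2^lm}{n^2}\Big)Y^l
=\frac{A(\beta_0)}{1-\kappa Y+Y^2}.
\]
Since $A(\varpi^{-1}\beta_0)=0$, it follows that
$A(\varpi\beta)+A(\varpi^{-1}\beta)=\kappa A(\beta)$ for all
$\beta\in S\setminus\{0\}$.
\end{proof}

\subsection{The eigenvalues at odd primes}
Fix an odd prime $p$ and $\beta_0\in S\setminus\{0\}$, and write
$\lambda=\lambda_p$. The coefficient of $\Psi_{\beta_0}$ in Proposition
\ref{coeff} involves only the values of $A$ on
$\Sigma=\mO[\frac1p]^\times\beta_0\,\mO[\frac1p]^\times$. At every prime other
than $p$, the elements of $\Sigma$ generate the same two-sided ideal as
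$\beta_0$, and their norms differ from $\nu(\beta_0)$ only by powers of $p$.
Grouping the terms of \eqref{A-norm} according to $k=\ord_pn$, we therefore get
\begin{equation}\label{A-local}
A(\beta)=\sum_{k\ge0,\ \beta\in p^kS}p^kb_{l-2k}\qquad
(\beta\in\Sigma,\quad l:=\ord_p\nu(\beta)).
\end{equation}
Here $(b_l)_{l\in\Z}$ is a linear combination, depending only on $\Sigma$, of
sequences $(\tilde c(p^lm))_l$ with integers $m$ prime to $p$. By
\eqref{f-odd},
\begin{equation}\label{rec}
b_l=0\quad(l<0),\qquad b_{l+1}+b_{l-1}=\lambda b_l\quad(l\ge0).
\end{equation}
The first identity below is a form of the Maass relation
(cf.~\cite{LNP,Wa}). The count used for the second appears in
\cite[Section 5.4]{MNP}, where it is obtained in coordinates.

\begin{lem}\label{key}
For $\beta\in\Sigma\cap p^{-1}S$ and $l=\ord_p\nu(\beta)$ we have
\begin{align*}
A(p\beta)&=pA(\beta)+b_{l+2},\\
A'(\beta):=\sum_{\alpha\in C_1}A(\alpha\beta)
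=\sum_{\alpha\in C_1}A(\beta\bar\alpha)&=p\lambda A(\beta)+b_{l+1}.
\end{align*}
\end{lem}
\begin{proof}
For the first identity, split off the term $k=0$ of $A(p\beta)$ in
\eqref{A-local}.

Let $z\in S[\frac1p]$ satisfy $\ord_p\nu(z)\ge-1$. The number of
$\alpha\in C_1$ with $\alpha z\in S$ is $p+1$ if $z\in S$. It is $0$ if
$pz\notin S$, because $pz=\bar\alpha\alpha z$. Otherwise it is $1$, because
$pz$ reduces to a matrix of rank one in $M_2(\F_p)$, whose left annihilator is
a minimal left ideal. The same count holds for
$z\bar\alpha=\overline{\alpha\bar z}$.

We apply this to $z=p^{-k}\beta$. The condition on $\nu(z)$ can fail only when
$b_{l+1-2k}=0$. If $k_0\ge-1$ is maximal with $\beta\in p^{k_0}S$, then by
\eqref{A-local} both sums over $C_1$ equal
\[
\sum_{k=0}^{k_0+1}p^kb_{l+1-2k}+p\sum_{k=0}^{k_0}p^kb_{l+1-2k}
=b_{l+1}+p\sum_{k=0}^{k_0}p^k(b_{l-1-2k}+b_{l+1-2k}).
\]
Since $l\ge2k_0$, this is $b_{l+1}+p\lambda A(\beta)$ by \eqref{rec}.
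\end{proof}

\begin{prop}\label{odd}
For odd $p$ we have
\[
T_{p,1}F=T_{p,3}F=p(p+1)\lambda_pF,\qquad
T_{p,2}F=(p^2\lambda_p^2+p^3+p)F,\qquad T_{p,4}F=F.
\]
\end{prop}
\begin{proof}
Let $\beta=\beta_0$ and $A=A(\beta)$. Lemma \ref{key} at $\beta/p$, together
with \eqref{rec}, gives
\[
pA(\beta/p)=A-b_l,\qquad A'(\beta/p)=\lambda A-b_{l+1}.
\]
We now use Proposition \ref{coeff}, where the weight is $p^{s+t-st}$ and
$\alpha^{-1}=\bar\alpha/p$ for $\alpha\in C_1$. For $j=4$ the coefficient of
$\Psi_\beta$ is $A$. For $j=1$ and $j=3$ it is
\[
p\big(A'(\beta)+A'(\beta/p)\big)=p(p+1)\lambda A .
\]
For $j=2$ it is
$p^2A(p\beta)+p^2A(\beta/p)+p\sum_{\delta\in C_1}A'(\delta\beta/p)$. By Lemma
\ref{key} at $\delta\beta/p$, the last sum is $p\lambda A'(\beta/p)+(p+1)b_l$.
So the coefficient equals
\begin{multline*}
p^2(pA+b_{l+2})+p(A-b_l)+p^2\lambda(\lambda A-b_{l+1})+p(p+1)b_l\\
=(p^2\lambda^2+p^3+p)A+p^2(b_{l+2}-\lambda b_{l+1}+b_l),
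\end{multline*}
and the last bracket vanishes by \eqref{rec}.
\end{proof}

\section{The cuspidal representation generated by the lifting}\label{rep}
\subsection{The local components}\label{local}
We recall the standard description of spherical representations.
\begin{itemize}
\item Let $p<\infty$ (see \cite{Sa,Mac,Ca}). An irreducible admissible
representation of $\cG(\Q_p)$ with a non-zero $K_p$-fixed vector has only one
such vector up to scalars. It is the spherical constituent of a normalized
principal series $\chi_1\times\dots\times\chi_{2\ell}$ with unramified
characters of $\Q_p^\times$, or of $B_2^\times$ if $p=2$. It is classified by
its Satake parameters, the unordered values $z_1,\dots,z_{2\ell}$ of these
characters at a prime element. The double coset $K_ph_j^{-1}K_p$ acts on the
fixed vector by $q^{j(2\ell-j)/2}e_j(z_1^{-1},\dots,z_{2\ell}^{-1})$, where
$e_j$ is the $j$-th elementary symmetric polynomial. If the representation is
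tempered, all its Satake parameters have absolute value one.
\item Let $p=\infty$ (see \cite[Chapter IV]{He}). An irreducible unitary
representation of $G/Z^+$ with a non-zero $K$-fixed vector has only one such
vector up to scalars, and is determined by the eigenvalue of $\Delta$. For real
$r$, the eigenvalue $-(r^2+4)$ belongs to the spherical constituent of the
unitary principal series induced from $a_y\mapsto y^{ir}$, which is tempered.
\end{itemize}
For odd $p$ write $\lambda_p=\eta_p+\eta_p^{-1}$, so that $\eta_p^{\pm1}$ are
the Satake parameters of $\sigma_p$.

\begin{prop}\label{satake}
The representation $\pi_F$ generated by $\Phi$ is irreducible, and $\pi_\infty$
is the tempered representation just described. The Satake parameters of $\pi_2$
are the roots of $Y^2-\kappa Y+1$. For odd $p$, those of $\pi_p$ are
\begin{equation}\label{params}
p^{1/2}\eta_p,\quad p^{1/2}\eta_p^{-1},\quad
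p^{-1/2}\eta_p,\quad p^{-1/2}\eta_p^{-1}.
\end{equation}
\end{prop}
\begin{proof}
As $\Phi$ is a non-zero cusp form, the closed span of its translates in $L^2$
is a non-zero Hilbert sum of irreducible representations, with finite
multiplicities. The projection of $\Phi$ to any summand is non-zero, is fixed
by $KU$, and has the same Laplace and Hecke eigenvalues as $\Phi$. These
eigenvalues determine every local component. So the span is $\pi\otimes\C^d$
for a single irreducible $\pi$. Since $\pi^{KU}$ is a line, $\Phi$ is a pure
tensor, and therefore $d=1$.

The multiset \eqref{params} is stable under inversion, and its elementary
symmetric functions are
\[
e_1=e_3=(p^{1/2}+p^{-1/2})\lambda_p,\qquad e_2=\lambda_p^2+p+p^{-1},\qquad e_4=1.
\]
After multiplication by $p^{j(4-j)/2}$ these are the eigenvalues in Proposition
\ref{odd}. At $p=2$, Proposition \ref{even} gives $e_1=\kappa$ and $e_2=1$.
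\end{proof}

\subsection{The CAP property and non-temperedness}
\begin{proof}[Proof of Theorem \ref{thm2}]
(1) Irreducibility was shown in Proposition \ref{satake}. By induction in
stages, the local factor of \eqref{ind} at an odd prime $p$ has a spherical
constituent with Satake parameters \eqref{params}, and this constituent is
$\pi_p$. Choose any irreducible constituents of the local factors at $2$ and
$\infty$. The restricted tensor product of all these is an irreducible
constituent of \eqref{ind} \cite[Lemma 1]{La}, and it agrees with $\pi_F$ at
every odd prime.

(2) The first two numbers in \eqref{params} have product $p$, so they cannot
both have absolute value one. Hence $\pi_p$ is non-tempered for odd $p$. If $f$
is a newform, the Satake parameters of $\pi_2$ are $-\epsilon\,2^{\pm1/2}$, so
$\pi_2$ is non-tempered as well. Finally, $\pi_\infty$ is tempered by
Proposition \ref{satake}.
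\end{proof}

\end{document}
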